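\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\K}{\mathbf K}
\newcommand{\kk}{\overline{\mathbf K}}
\newcommand{\I}{\mathbf I}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\et}{\text{\'et}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\title{A short proof of the Asok--Fasel theorem\\
on secondary characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asok and Fasel decomposed the Euler class of an algebraic vector bundle into
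the top Chern class and a sequence of higher obstructions. They computed the
secondary obstruction by identifying a differential of Pardon's spectral
sequence with a twisted motivic Steenrod square. We prove these results
without the classification of motivic cohomology operations. The differential
and the Steenrod square are both connecting maps of extensions of sheaves, and
we split the difference of the two extensions by checking the defining
relations of Milnor $K$-theory modulo~$2$.
\end{abstract}

\section{Statements and previous work}

Let $k$ be a field of characteristic not $2$, and let $\Sm_k$ be the category
of smooth separated $k$-schemes of finite type. Sheaves and their cohomology
are taken in the Zariski topology. Let $X\in\Sm_k$ and let $L$ be a line
bundle on $X$.

Write $\kk_q=\K^M_q/2$ for the unramified mod $2$ Milnor $K$-theory sheaf, and
$\I^q(L)$ for the $q$-th power of the fundamental ideal in the Witt sheaf,
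twisted by $L$. For a unit $a$, put $\pf a=\langle a\rangle-1$. By the Milnor
conjecture \cite{OVV}, the rule
$\{a_1,\dots,a_q\}\mapsto\pf{a_1}\cdots\pf{a_q}$ identifies $\kk_q$ with
$\I^q/\I^{q+1}=\I^q(L)/\I^{q+1}(L)$. The first differential of Pardon's
spectral sequence is the connecting map
$\Phi_L\colon H^p(X,\kk_q)\to H^{p+1}(X,\kk_{q+1})$ of the extension
\begin{equation}\label{eq:W}
0\to\kk_{q+1}\to\I^q(L)/\I^{q+2}(L)\to\kk_q\to0 .
\end{equation}
We write $\Phi$ when $L$ is trivial.

Let $H^{a,b}$ denote motivic cohomology with $\Z/2$ coefficients. The complex
$M_q=\Z/2(q)[q]$ lies in cohomological degrees $\le0$, and $\HH^0(M_q)=\kk_q$.
Truncation gives multiplicative maps
\[
\pi\colon H^{p+q,q}(X)=H^p(X,M_q)\longrightarrow H^p(X,\kk_q).
\]
These are bijective for $p\ge q-1$, because for $j>0$ the Gersten resolution
of $\HH^{-j}(M_q)$ vanishes in codimension $\ge q$. See \cite{MVW} for these
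properties of motivic cohomology.

\begin{theorem}\label{A}
For all $p,q\ge0$ and $x\in H^{p+q,q}(X)$,
\[
\Phi_L(\pi x)=\pi(\Sq^2x)+c_1(L)\cdot\pi x .
\]
In particular, $\Phi_L=\Sq^2+c_1(L)$ on $H^{q-1}(X,\kk_q)$ and on
$H^q(X,\kk_q)=CH^q(X)/2$.
\end{theorem}

Now let $\dim X=d$. Put $\K^{MW}_d(L)=\K^M_d\times_{\kk_d}\I^d(L)$ and
$F^0=H^d(X,\K_d^{MW}(L))$. For $n\ge1$, let $F^n\subset F^0$ be the image of
$H^d(X,\I^{d+n}(L))$. The quotient $F^n/F^{n+1}$ is the group denoted
$E(L,\mathrm{MW})^{d,d+n}_\infty$ in \cite{AF}. The obstructions attached to
$\alpha\in F^0$ are defined inductively: if $\Psi^m(\alpha)=0$ for all $m<n$,
then $\alpha\in F^n$, and $\Psi^n(\alpha)$ is its class in $F^n/F^{n+1}$.

\begin{theorem}\label{B}
Let $s=\cd_2(k)$.
\begin{enumerate}
\item[(a)] We have $F^0/F^1=CH^d(X)$, and $F^1/F^2$ is the cokernel of
\[
H^{d-1}(X,\K^M_d)\longrightarrow H^{d-1}(X,\kk_d)
\xrightarrow{\ \Sq^2+c_1(L)\ }H^d(X,\kk_{d+1}).
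\]
For $\alpha\in F^1$, one obtains $\Psi^1(\alpha)$ by lifting $\alpha$ to
$H^d(X,\I^{d+1}(L))$ and reducing to $H^d(X,\kk_{d+1})$.
\item[(b)] If $s<\infty$, then $F^{s+1}=0$. Hence $\alpha=0$ if and only if
all the $\Psi^n(\alpha)$ vanish.
\item[(c)] Suppose $s<\infty$ and $X$ is affine. Let $\mathcal E$ be a vector
bundle of rank $d$ with $c_d(\mathcal E)=0$, and let $e(\mathcal E)\in F^0$ be
its Euler class, where $L=\det\mathcal E^\vee$. Then $\mathcal E$ splits off a
trivial line bundle if and only if $\Psi^n(e(\mathcal E))=0$ for
$1\le n\le s-1$. In particular, there is no obstruction if $s\le1$, and
$\Psi^1$ is the only obstruction if $s=2$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
Totaro \cite[Theorem 1.1]{T} proved Theorem~\ref{A} for $p=q$ and trivial $L$.
The case $p=q-1$ is the main theorem of Asok and Fasel
\cite[Theorem 4.1.4]{AF}. Theorem~\ref{B} consists of their Theorem~1,
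Corollary~2 and Theorem~3.

Asok and Fasel show that $\Phi$ is bistable, and then apply the classification
of bistable motivic operations, due to Voevodsky \cite{V3} and
Hoyois--Kelly--{\O}stv{\ae}r \cite{HKO}. That classification rests on
resolution of singularities or on alterations. They show $\Phi\ne0$ by a
calculation in the Gersten--Witt complex of $SL_3$, using Suslin's computation
of its $K$-cohomology. They treat the twist with Balmer's Leibniz formula for
symmetric complexes.\footnote{The proof of \cite[Corollary 4.1.3]{AF} (arXiv
version) takes the group of bistable operations of bidegree $(2,1)$ to be
$\Z/2$. That group also contains $\{a\}\Sq^1$ for $a\in k^\times$. The
calculation on $SL_3$ cannot detect this term, since $CH^2(SL_3)=0$. Yang's
argument excludes it, and so does ours.}

Later, over an infinite perfect field, Yang \cite[Proposition 2.3]{Y}
identified the corresponding map of motivic spectra, which covers all
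bidegrees. His proof also starts from the classification. It uses in addition
Bachmann's results on Witt motivic cohomology \cite{B}, and a calculation on
$B\mu_2$ based on the Milnor--Witt motive of $\PP^\infty$.

\paragraph{What is new.}
The contribution of this paper is the proof of Theorem~\ref{A}. It uses none
of the results in the three preceding paragraphs, and it recovers Totaro's
theorem. The classification, the bistability of $\Phi$ and the calculation on
$SL_3$ are all replaced by Lemma~\ref{split}, an elementary statement about
symbols. The twist is read off from transition functions. We keep the Milnor
conjectures, which the earlier proofs also use and which already underlie the
statement. The deduction of Theorem~\ref{B} follows the filtration argument of
\cite{AF}. We give it in full, including the vanishing statements it needs.

The method of testing a natural construction on generic symbols comes from
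Serre's theory of cohomological invariants \cite{GMS}. It is known that
$\Sq^2$ descends modulo $\tau$ and that $B\mu_2$ separates it from
$\Sq^2+\{a\}\Sq^1$; see \cite[\S2]{Y}. The surface in Step~2 below is an
approximation to $B\mu_2$.

\section{Standard facts}

We use the following properties of Milnor $K$-theory. For (K1), see
\cite[\S6]{R} and \cite[\S7.1]{GS}. Properties (K2) and (K3) are the usual
consequences of homotopy invariance and localization \cite{R}.

\begin{itemize}
\item[(K1)] If $X$ is connected with function field $F$, then $\kk_q(X)$ is
the subgroup of $K^M_q(F)/2$ on which the residues at all points of
codimension one vanish. The stalk of $\kk_q$ at such a point is generated by
symbols of units.
\item[(K2)] Let $\ell_1,\dots,\ell_r\in k[z]$, $r\ge0$, be polynomials of
degree one with distinct roots, and let $U\subset\A^1$ be the complement of
these roots. Then $\kk_*(U\times X)$ is free over $\kk_*(X)$ on
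$1,\{\ell_1\},\dots,\{\ell_r\}$.
\item[(K3)] The module $H^*(\PP^2\times X,\kk_*)$ is free over $H^*(X,\kk_*)$
on $1,h,h^2$, where $h=c_1(\mathcal O(1))\in H^1(\PP^2,\kk_1)$.
\end{itemize}

By (K2), $\kk_*(\Gm^n)$ is free over $\kk_*(k)$ on the symbols formed from
subsets of the coordinates $x_1,\dots,x_n$. This gives:
\begin{itemize}
\item[(K4)] An element of $\kk_n(\Gm^n)$ that vanishes on each subscheme
$x_i=1$ equals $\varepsilon\{x_1,\dots,x_n\}$ for some $\varepsilon\in\Z/2$.
\end{itemize}

We also use two facts about motivic cohomology.
\begin{itemize}
\item[(M1)] The operation $\Sq^2$, of bidegree $(2,1)$, is natural on pointed
simplicial sheaves and commutes with suspension. It is zero on $H^{0,0}$,
$H^{0,1}$ and $H^{1,1}$, and it is the squaring map on $H^{2,1}$. For a unit
$a$, the Cartan formula gives $\Sq^2(x\cdot\{a\})=\Sq^2(x)\cdot\{a\}$. See
\cite[\S9]{V1}.
\item[(M2)] For a field $F\supset k$, we have
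$H^{q-1,q}(F)=\tau\cdot K^M_{q-1}(F)/2$, where $\tau\in H^{0,1}(k)$. Also,
$\kk_q$ is the sheaf associated with $H^q_{\et}(-,\Z/2)$. Both statements are
part of Voevodsky's solution of the Milnor conjecture \cite[\S\S6--7]{V2}.
\end{itemize}

\section{A splitting lemma}

Fix $q\ge1$. Let $T=\Gm^{q-1}$ have coordinates $t=(t_2,\dots,t_q)$, and write
$\{t\}\in\kk_{q-1}(T)$ for their symbol. If $q=1$, then $\{t\}=1$.

\begin{lemma}\label{split}
Let $0\to\kk_{q+1}\to E\to\kk_q\to0$ be an exact sequence of abelian sheaves
on $\Sm_k$, with connecting map $\partial$. Suppose that
\begin{enumerate}
\item[(i)] $\partial(u\cdot\{t\})=0$ on $Y\times T$, for all $Y\in\Sm_k$ and
$u\in H^0(Y,\kk_1)$;
\item[(ii)] $\partial(h\cdot\{t\})=0$ on $\PP^2\times T$.
\end{enumerate}
Then the sequence splits on the small Zariski site of every $X\in\Sm_k$. In
particular, $\partial=0$ in all degrees.
\end{lemma}

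\begin{proof}
By (i) with $Y=\Gm$, the symbol $\{t_1,\dots,t_q\}$ lifts to a section
$\sigma\in E(\Gm^q)$. Let $e_i\colon\Gm^q\to\Gm^q$ set the $i$-th coordinate
equal to $1$. The $e_i^*$ are commuting idempotents that kill the symbol.
Replacing $\sigma$ by $\prod_i(1-e_i^*)\sigma$, we may assume that $\sigma$
vanishes whenever a coordinate is $1$.

For units $a_1,\dots,a_q$ on a smooth scheme, let $\sigma(a_1,\dots,a_q)$ be
the pullback of $\sigma$. We check that these lifts satisfy the relations
defining $K^M_q/2$. Symbols modulo $2$ are symmetric, so each argument applies
equally after permuting the variables.

\medskip\noindent\emph{Step 1: multilinearity.}
The section $\sigma(xy,t)-\sigma(x,t)-\sigma(y,t)$ lies in
$\kk_{q+1}(\Gm^{q+1})$ and vanishes whenever a coordinate is $1$. By (K4),
\[
\sigma(xy,t)-\sigma(x,t)-\sigma(y,t)=\varepsilon\{x,y\}\{t\}
\qquad\text{for some }\varepsilon\in\Z/2 .
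\]
On the standard cover of $\PP^2$, the class $h$ has \v Cech cocycle
$\{g_{ij}\}$, where $g_{ij}$ is the ratio of the $i$-th and $j$-th homogeneous
coordinates. The cochain $\sigma(g_{ij},t)$ lifts $\{g_{ij}\}\{t\}$, and its
coboundary is $\varepsilon\{g_{ij},g_{jl}\}\{t\}$. Hence
$\partial(h\{t\})=\varepsilon h^2\{t\}$. By (K2) and (K3), $h^2\{t\}\ne0$. So
(ii) forces $\varepsilon=0$.

\medskip\noindent\emph{Step 2: $\sigma(z^2,t)=0$.}
Let $Y$ be the $\Gm$-bundle over $\PP^1$ obtained by gluing two copies of
$\A^1\times\Gm$, with coordinates $(z,f)$ and $(z',f')$, along
\[
z'=z^{-1},\qquad f'=z^2f .
\]
The symbols $\{f\}$ and $\{f'\}$ agree on the overlap and define
$u\in H^0(Y,\kk_1)$. By Step~1, $\partial(u\{t\})$ is represented by the
cocycle
\[
\sigma(z^2f,t)-\sigma(f,t)=\sigma(z^2,t).
\]
By (i) and Mayer--Vietoris, this cocycle is a difference of sections of
$\kk_{q+1}$ on the two charts of $Y\times T$. By (K2), each of these sections
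restricts on the overlap to an expression $b+b'\{f\}$ with
$b,b'\in\kk_*(T)$. Thus $\sigma(z^2,t)$ does not depend on $z$. Setting $z=1$
shows that it is zero.

\medskip\noindent\emph{Step 3: the Steinberg relation.}
Let $q\ge2$. On $(\A^1\smallsetminus\{0,1\})\times\Gm^{q-2}$, the section
$\sigma(x,1-x,t_3,\dots,t_q)$ maps to zero in $\kk_q$. By (K2),
\[
\sigma(x,1-x,t_3,\dots,t_q)=b+b_0\{x\}+b_1\{1-x\},
\qquad b,b_0,b_1\in\kk_*(\Gm^{q-2}).
\]
Substitute $x=z^2$, where $z\ne0,\pm1$. By Step~2 the left side vanishes, so
\[
0=b+b_1\{1-z\}+b_1\{1+z\}.
\]
Then (K2) gives $b=b_1=0$. Substituting $x=1-z^2$ makes the second argument a
square, and gives $b_0=0$ in the same way.

\medskip\noindent\emph{Step 4: the splitting.}
We may assume that $X$ is connected, with generic point $\xi$ and function
field $F$. By Steps~1--3, the rule
$\{a_1,\dots,a_q\}\mapsto\sigma(a_1,\dots,a_q)$ splits the sequence of generic
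stalks
\[
0\to K^M_{q+1}(F)/2\to E_\xi\to K^M_q(F)/2\to0 .
\]
Let $r\colon E_\xi\to K^M_{q+1}(F)/2$ be the corresponding retraction.

Let $y\in X$ have codimension one. By (K1), the stalk $E_y$ is generated by
$(\kk_{q+1})_y$ and the elements $\sigma(a_1,\dots,a_q)$ with
$a_i\in\mathcal O_{X,y}^\times$. The map $r$ fixes the former and kills the
latter. So it sends the image of $E_y$ to elements with zero residue at $y$.
By (K1) again, for every nonempty open $U\subset X$, the composite
$E(U)\to E_\xi\to K^M_{q+1}(F)/2$ lands in $\kk_{q+1}(U)$. These maps form a
retraction of sheaves $E|_X\to\kk_{q+1}|_X$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We may assume that $k$ is perfect. Indeed, $X$ is a filtered limit of smooth
schemes over the prime field, with affine transition maps. The bundle $L$ and
the class $x$ descend to one of these schemes, and all terms of the formula
commute with pullback.

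We first show that $\Sq^2$, like $\Phi$, comes from an extension of sheaves.

\begin{lemma}\label{ext}
For $q\ge1$ there is an exact sequence $0\to\kk_{q+1}\to S\to\kk_q\to0$ of
abelian sheaves on $\Sm_k$ whose connecting map satisfies
$\partial_S\circ\pi=\pi\circ\Sq^2$.
\end{lemma}

\begin{proof}
We work in the homotopy category of Zariski sheaves of ordinary spectra on
$\Sm_k$ \cite[Chapter 10]{J}. Complexes of sheaves give objects of this
triangulated category that represent their hypercohomology. Postnikov
truncation gives a $t$-structure whose heart is the category of abelian
sheaves.

Like any operation that commutes with suspension, $\Sq^2$ is induced by a map
of spectra $M_q\to M_{q+1}[1]$. Explicitly, let $\iota_n$ be the tautological
class on the $n$-th space of $M_q$. The classes $\Sq^2\iota_n$ are compatible
under suspension, so they lift to such a map by the surjection in Milnor's
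$\lim^1$ sequence. Any lift will do. Compose it with truncation to get
\[
\delta\colon M_q\to\kk_{q+1}[1].
\]

Consider the truncation triangle $M_q^{<0}\to M_q\to\kk_q$. The $t$-structure
gives
\[
\Hom(M_q^{<0},\kk_{q+1}[1])=\Hom(\HH^{-1}(M_q),\kk_{q+1}).
\]
Under this identification, the restriction of $\delta$ to $M_q^{<0}$ is the
sheafification of $\Sq^2\colon H^{q-1,q}\to H^{q+1,q+1}$. This map vanishes on
function fields by (M2), because (M1) gives
\[
\Sq^2(\tau\cdot\{a_1,\dots,a_{q-1}\})
=\Sq^2(\tau)\cdot\{a_1,\dots,a_{q-1}\}=0 .
\]
By (K1) it vanishes as a map of sheaves. Hence $\delta$ factors through a map
$\kk_q\to\kk_{q+1}[1]$. The fibre $S$ of this map lies in the heart and is the
required extension.
\end{proof}

\paragraph{The untwisted formula.}
For $q=0$ and connected $X$, the only nonzero class is $1\in H^{0,0}(X)$, and
both $\Phi$ and $\Sq^2$ kill it. Let $q\ge1$. Classes $u\in H^0(Y,\kk_1)$ come
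from $H^{1,1}(Y)$, and $h$ comes from $H^{2,1}(\PP^2)$. So Lemma~\ref{ext} and
(M1) give
\[
\partial_S(u\{t\})=0,\qquad \partial_S(h\{t\})=h^2\{t\}.
\]

The map $\Phi$ takes the same values. To see this, put
$\pf t=\pf{t_2}\cdots\pf{t_q}$. The class $u$ is given locally by units $f_i$
whose ratios are locally squares. The sections $\pf{f_i}\pf t$ therefore glue
to a lift of $u\{t\}$, and $\Phi(u\{t\})=0$. Next, the identity
\[
\pf{ab}-\pf a-\pf b=\pf a\pf b
\]
shows that the cochain $\pf{g_{ij}}\pf t$ has coboundary
$-\pf{g_{ij}}\pf{g_{jl}}\pf t$. Thus $\Phi(h\{t\})=h^2\{t\}$.

The Baer difference of the extensions $\I^q/\I^{q+2}$ and $S$ has connecting
map $\Phi-\partial_S$, so it satisfies (i) and (ii). Lemma~\ref{split} gives
$\Phi=\partial_S$, and hence $\Phi\circ\pi=\pi\circ\Sq^2$.

\paragraph{The twist.}
Let $\lambda_{ij}$ be transition functions for $L$. The sheaf $\I^q(L)$ is
obtained by gluing local copies of $\I^q$ through multiplication by
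$\langle\lambda_{ij}\rangle=1+\pf{\lambda_{ij}}$. So the Baer difference $D$
of \eqref{eq:W} and its untwisted version is locally $\kk_q\oplus\kk_{q+1}$,
with gluing maps
\[
(v,w)\longmapsto(v,\,w+\{\lambda_{ij}\}v).
\]
Let $0\to\kk_1\to N\to\Z/2\to0$ be the locally split extension with cocycle
$\{\lambda_{ij}\}$. Its connecting map sends $1$ to $c_1(L)$. The gluing maps
show that $D$ is the pushout of $N\otimes\kk_q$ along the product
$\kk_1\otimes\kk_q\to\kk_{q+1}$. Connecting maps commute with cup products, so
the connecting map $\Phi_L-\Phi$ of $D$ is multiplication by $c_1(L)$. This
proves Theorem~\ref{A}.\qed

\section{Proof of Theorem \ref{B}}

Zariski cohomology of $X$ vanishes above degree $d$, so $H^d(X,-)$ is right
exact.

\paragraph{(a)}
The definition of $\K^{MW}_d(L)$ gives an exact sequence
\[
0\to\I^{d+1}(L)\to\K^{MW}_d(L)\to\K^M_d\to0 .
\]
Let $\partial$ be its connecting map. Then $F^0/F^1=H^d(X,\K^M_d)=CH^d(X)$ and
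\[
F^1=H^d(X,\I^{d+1}(L))\big/\partial H^{d-1}(X,\K^M_d).
\]
The quotient of $H^d(X,\I^{d+1}(L))$ by the image of $H^d(X,\I^{d+2}(L))$ is
$H^d(X,\kk_{d+1})$. So $F^1/F^2$ is the cokernel of the map
$H^{d-1}(X,\K^M_d)\to H^d(X,\kk_{d+1})$ induced by $\partial$, and $\Psi^1$
has the stated description. The exact sequence above maps to
$0\to\I^{d+1}(L)\to\I^d(L)\to\kk_d\to0$, by the identity on the left. Hence
the induced map is reduction modulo $2$ followed by $\Phi_L$. Now apply
Theorem~\ref{A}.

\paragraph{(b)}
The function field $F$ of a component of $X$ has $\cd_2F\le d+s$
\cite[II.4.2]{S}. By the Milnor conjectures, $I^j(F)=I^{j+1}(F)$ for $j>d+s$.
Since $\bigcap_jI^j(F)=0$ \cite{AP}, these groups vanish. Sections of
$\I^j(L)$ are determined at generic points, so
\begin{equation}\label{eq:van}
\I^j(L)=0\quad\text{and}\quad\kk_j=0\quad\text{on $X$, for all }j>d+s .
\end{equation}
In particular, $F^{s+1}=0$.

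\paragraph{(c)}
The case $d=0$ is vacuous. If $d=1$, then $c_1(\mathcal E)=0$ makes
$\mathcal E$ trivial, and both conditions hold. Let $d\ge2$.

As in \cite{AF}, we use the two basic properties of the Euler class. On a
smooth affine $d$-fold, a bundle $\mathcal E$ of rank $d$ splits off a trivial
line bundle if and only if $e(\mathcal E)=0$ (Morel \cite[Chapter 8]{M}; see
also \cite{AHW}). The image of $e(\mathcal E)$ in $CH^d(X)$ is
$c_d(\mathcal E)$, up to sign
\cite[Proposition 6.3.1]{AF2}.\footnote{Morel works over a perfect field. His
argument applies over any $k$: the Moore--Postnikov tower of
$BGL_{d-1}\to BGL_d$ can be formed over the prime field and pulled back to $X$,
which has Nisnevich cohomological dimension at most $d$.}
Thus $e(\mathcal E)\in F^1$. If $s=0$, we are done by (b). If $s\ge1$, it
remains to show that $F^s=0$.

By (M2), the Leray spectral sequence from the \'etale to the Zariski site reads
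\[
H^a(X,\kk_b)\Longrightarrow H^{a+b}_{\et}(X,\Z/2).
\]
By \eqref{eq:van} it is concentrated in the rectangle $a\le d$, $b\le d+s$,
and $\I^{d+s}(L)=\kk_{d+s}$ on $X$. The corner of the rectangle gives
\[
H^d(X,\I^{d+s}(L))=H^d(X,\kk_{d+s})=H^{2d+s}_{\et}(X,\Z/2).
\]
Since $X$ is affine, its \'etale cohomology over a separable closure of $k$
vanishes above degree $d$ \cite[VI.7.2]{Mi}. The Hochschild--Serre spectral
sequence then gives $H^m_{\et}(X,\Z/2)=0$ for $m>d+s$. As $2d+s>d+s$, we
conclude that $F^s=0$.\qed

\end{document}
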